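\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\co}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rd}{\operatorname{rd}}

\title{Universality lifting and ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, apart from finitely many pairs $F\subseteq K$ of totally real number fields in each absolute degree, $K$ admits a $1$-universal quadratic lattice defined over $F$ if and only if $K/F$ is unramified. The same holds for universal lattices when $K$ has class number $1$ or both fields have principal different, and the exceptions are effectively bounded. We also prove the conjecture of Kala--Kim--Lee on real quadratic base fields for all prime discriminants and all discriminants above $40000$.
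\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over a totally real number field $K$ is \textit{universal} if it represents every totally positive integer of $K$. The oldest examples have rational coefficients: four squares over $\Q$, and three squares over $\Q(\sqrt5)$ \cite{M}. Both features of the second example are exceptional. By Siegel \cite{Si2}, no sum of squares is universal over any other totally real field, and by the recent proof of Kitaoka's conjecture \cite{KKOY}, only three fields have a universal classical ternary form. We are concerned here with the coefficients.

\medskip

\textbf{Lifting problem.} \textit{For which extensions $K/F$ of totally real fields does some quadratic lattice defined over $F$ become universal over $K$?}

\medskip

For $F=\Q$, Kala--Yatsyna \cite{KY1} treated real quadratic fields, as well as fields of several small degrees with principal different. Kim--Lee \cite{KL} handled cubic and biquadratic fields, and Kala--Yatsyna \cite{KY3} reached all degrees up to $5$. For a fixed base field $F$, Kala--Kim--Lee \cite{KKL}, building on \cite{KY2}, proved that only finitely many $K$ of a given degree occur. They also computed the quadratic extensions that occur when $F$ is real quadratic of class number $1$ and discriminant $D\le200$, $D\ne193$, and conjectured that for class number $1$ there are none once $D>56$.

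These results do not say what should happen when the base field varies. Our main theorem shows that the answer is governed by ramification. Following \cite{HHX,PVYY}, we call a lattice \textit{$k$-universal} if it represents all lattices of rank $k$, free or not. Universality asks this only for the free lattices of rank $1$, and so it coincides with $1$-universality in class number $1$. We write $\rd(K)$ for the root discriminant of $K$.

\begin{thm}\label{thm:intro1}
Let $F\subseteq K$ be totally real number fields and $N=[K:\Q]$. Suppose that
\[
\rd(K)>C(N):=N^{10(2N)^{\log_2N}},
\]
which excludes only finitely many pairs $(F,K)$ for each $N$. The following are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The extension $K/F$ is unramified.
\item Some $\co_F$-lattice is $1$-universal over $K$.
\item For every $k$, some $\co_F$-lattice is $k$-universal over $K$.
\end{enumerate}
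If $K$ has class number $1$, or if the differents of $F$ and $K$ are principal, they are also equivalent to:
\begin{enumerate}[label={\rm(\arabic*)},start=4]
\item Some $\co_F$-lattice is universal over $K$.
\end{enumerate}
\end{thm}

This follows from Theorems \ref{thm:unramified} and \ref{thm:ramified}. The bound does not depend on $F$, and $K/F$ need not be Galois. The unramified case is a short application of the Scharlau transfer. For the converse we do not try to represent small integers of $K$. We work in the trace dual of the relative different, which by a theorem of Hecke is the square of an ideal up to a factor from $F$. Ramification supplies elements of this dual whose trace is far from $\Z$, and we show that such an element cannot be represented if most of its conjugates are tiny. Passing to $\Z$-valued forms by means of the codifferent is familiar from \cite{KY1}, and subfields generated by elements of bounded size were used in \cite{KY2}.

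\medskip

Some exceptions are unavoidable, as $\Q(\sqrt5)/\Q$ shows. They all disappear in a fixed higher rank, independently of the degree.

\begin{thm}\label{thm:intro2}
An extension $K/F$ of totally real number fields is unramified if and only if some $\co_F$-lattice is $32$-universal over $K$.
\end{thm}

This is contained in Theorems \ref{thm:unramified} and \ref{thm:32}. We have not tried to optimize the number $32$.

\medskip

Finally, we return to the setting of the conjecture of Kala--Kim--Lee.

\begin{thm}\label{thm:intro3}
Consider the quadratic extensions $K/F$ of totally real fields such that $F$ has class number $1$ and some $\co_F$-lattice is universal over $K$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For each value of $[F:\Q]$ there are only finitely many of them.
\item If $F$ is real quadratic of discriminant $D$, then $D<40000$. If $D$ is prime, then $D<193$.
\end{enumerate}
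\end{thm}

We prove this as Corollary \ref{cor:h1} and Theorems \ref{thm:large} and \ref{thm:prime}. Together with the computations of \cite{KKL}, it establishes their conjecture for all prime discriminants, including the case $D=193$ that those computations left open. Previously, bounds on $D$ were available for the extensions $F(\sqrt e)$ with $e\in\Z$ and coprime discriminants \cite[Theorem 1.3]{KKL}. The class number assumption cannot be dropped, since $\Q(\sqrt5,\sqrt p)/\Q(\sqrt{5p})$ is unramified for every prime $p\equiv1\pmod4$, $p\neq5$.

Two things are not settled here. The conjecture of \cite{KKL} is reduced to the composite discriminants $200<D<40000$, and we have not carried out this finite check. We also do not know whether condition (4) of Theorem \ref{thm:intro1} is equivalent to the others without any assumption on ideal classes.

\section{Preliminaries}

\subsection{Fields and lattices}
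All number fields are totally real. For a field $E$ of degree $m$, let $D_E$ be its discriminant, $\rd(E)=D_E^{1/m}$, $\fd_E$ its different, and $\Sigma_E$ the set of its real embeddings. Throughout, $F\subseteq K$ are number fields, $N=[K:\Q]$, and $\fD$ is the different of $K/F$. Thus $K/F$ is unramified exactly when $\fD=\co_K$, and
\begin{equation}\label{eq:tower}
\fd_K=\fD\fd_F,\qquad \rd(K)=\rd(F)\Nm(\fD)^{1/N}.
\end{equation}
In particular, the root discriminant does not decrease in extensions. We abbreviate $\tr=\tr_{K/\Q}$.

An \textit{$\co_F$-lattice} is a finitely generated $\co_F$-module $L$ spanning a totally positive definite quadratic space $(V,Q)$ over $F$, such that $Q(L)\subseteq\co_F$. We write $B$ for the symmetric bilinear form with $B(v,v)=Q(v)$, so that $2B(L,L)\subseteq\co_F$. A lattice \textit{represents} another one if the latter embeds isometrically in it. We say that $L$ is universal, or $k$-universal, \textit{over $K$} if $L\otimes_{\co_F}\co_K$ has that property. Our general reference is \cite{OM}.

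\subsection{Duality}
We view $K$ inside the Euclidean space $\R^{\Sigma_K}$, where the inner product of $x,y\in K$ is $\tr(xy)$. The dual of a fractional ideal $\fa$ is then $\fa^\vee=\fa^{-1}\fd_K^{-1}$. We will use the following facts.

\begin{enumerate}[label={\rm(D\arabic*)},leftmargin=*]
\item\label{D1} Nonzero elements of $\fa$ have length at least $\sqrt N\Nm(\fa)^{1/N}$, by the inequality of arithmetic and geometric means.
\item\label{D2} If $\fa\cap\Q=f\Z$, then $\tr(\fa^\vee)=\frac1f\Z$. For a subfield $E$, we have $\tr_{K/E}(\co_K^\vee)=\co_E^\vee$. Both hold because a homomorphism to $\Z$ extends from a primitive sublattice.
\item\label{D3} (Banaszczyk \cite[Theorem 2.2]{Ba}) If all nonzero vectors of a full lattice $\Gamma$ in an $r$-dimensional Euclidean space have length at least $\lambda$, then every point of the space is within distance $r/(2\lambda)$ of the dual lattice of $\Gamma$.
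\item\label{D4} (Hecke \cite[Theorem 176]{He}) The class of $\fd_F$ is a square in the class group of $F$.
\end{enumerate}

\section{Lifting problem for unramified extensions}

The following argument uses the standard Scharlau transfer along $\tr_{K/F}$.

\begin{thm}\label{thm:unramified}
If $K/F$ is unramified, then for every $k$ some $\co_F$-lattice is $k$-universal over $K$.
\end{thm}

\begin{proof}
As $\co_K$ is \'etale over $\co_F$, it has a separability idempotent, that is, an element $\sum x_i\otimes y_i\in\co_K\otimes_{\co_F}\co_K$ with $\sum x_iy_i=1$ and $\sum ax_i\otimes y_i=\sum x_i\otimes ay_i$ for all $a\in\co_K$. The second identity gives $\sum\sigma(x_i)y_i=0$ for every $F$-embedding $\sigma\ne\mathrm{id}$ of $K$ into its normal closure.

Let $(M,Q)$ be an $\co_K$-lattice of rank $k$. Then $M_F=(M,\tr_{K/F}\circ Q)$ is an $\co_F$-lattice of rank $k[K:F]$. The map $M\to M_F\otimes\co_K$, $v\mapsto\sum x_iv\otimes y_i$, is $\co_K$-linear, and it is an isometry because
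\[
\sum_{i,j}\tr_{K/F}\bigl(x_ix_jQ(v)\bigr)y_iy_j=\sum_\sigma\sigma(Q(v))\Bigl(\sum_i\sigma(x_i)y_i\Bigr)^2=Q(v).
\]
Hence every $k[K:F]$-universal $\co_F$-lattice is $k$-universal over $K$. Such a lattice exists: by Chan--Oh \cite[Theorem 5.7]{CO}, in order to represent all lattices of a given rank it suffices to represent a certain finite set of them, and one takes their orthogonal sum.
\end{proof}

In rank $32$, the converse follows from the mass formula. The action of inertia groups on orthogonal components is in the spirit of Kitaoka's work on scalar extension \cite{Ki}.

\begin{thm}\label{thm:32}
If an $\co_F$-lattice $L$ is $32$-universal over $K$, then $K/F$ is unramified.
\end{thm}

\begin{proof}
Consider lattices of rank $32$ over a field $E$ of degree $m$ on which $2B$ is unimodular. At each finite prime, such a lattice is an orthogonal sum of hyperbolic planes and at most one copy of the norm form of the unramified quadratic extension \cite[\S\S92--93]{OM}. So the square root of the determinant of its space generates an unramified extension of $E$, and the lattices of square determinant form one genus $\mathcal G_E$. By Siegel's formula \cite{Si1}, its mass is
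\[
\mu(E)=\sum_{[M]\in\mathcal G_E}\frac1{|O(M)|}=\bigl(c\rd(E)^{248}\bigr)^mZ_E,\qquad Z_E=\zeta_E(16)\prod_{j=1}^{15}\zeta_E(2j),
\]
with an absolute constant $c$. Here $1<Z_E\le Z_\Q^m<2^m$, and $\mu(\Q)>4\cdot10^7$ \cite[Chapter V]{Se}, so $c>2$. It follows that $\mu(E)<\mu(K)$ whenever $E\subsetneq K$.

Now let $E$ be the largest subfield of $K$ unramified over $F$, and let $\widetilde K$ be the normal closure of $K/F$. Embed $M\in\mathcal G_K$ in $L\otimes\co_K$. By unimodularity it is an orthogonal summand, and so the orthogonal projection $P$ onto it lies in $\operatorname{End}(L)\otimes\co_K$. Let $\tau\in\operatorname{Gal}(\widetilde K/F)$ lie in the inertia group of a prime $\mathfrak P$. The definite lattice $L\otimes\co_{\widetilde K}$ splits uniquely into indecomposable components \cite[105:1]{OM}, so each of $P$ and $\tau(P)$ acts on each component as $0$ or $1$. As $\tau(P)\equiv P\pmod{\mathfrak P}$, we get $\tau(P)=P$.

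Thus $P$ is fixed by all inertia groups and by $\operatorname{Gal}(\widetilde K/K)$, which means that it is defined over $E$. Hence $M=M'\otimes\co_K$ with $M'=P(L\otimes\co_E)$, and $2B$ is unimodular on $M'$. The square root of the determinant of $M'$ lies in $K$ and generates an unramified extension of $E$, so it lies in $E$. Therefore every class of $\mathcal G_K$ comes from a class of $\mathcal G_E$. Since $O(M')\subseteq O(M)$, we obtain $\mu(K)\le\mu(E)$, and so $E=K$.
\end{proof}

\section{Lifting problem for ramified extensions}

We now turn to rank $1$, treating the two versions of universality together.

\begin{defn}\label{def:admissible}
The extension $K/F$ is \textit{admissible} if there is an $\co_F$-lattice $L$ such that either
\begin{enumerate}[label={\rm(\alph*)}]
\item $L$ is $1$-universal over $K$, or
\item $L$ is universal over $K$, and $\fd_F$ and $\fd_K$ are principal.
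\end{enumerate}
In case (a), use \ref{D4} to write $\fd_F^{-1}=\eta\fb^2$ with $\eta\in F^\times$ and a fractional ideal $\fb$ of $F$. In case (b), let $\eta$ be any generator of $\fd_F^{-1}$ and $\fb=\co_F$. For $\sigma\in\Sigma_K$, let $\epsilon_\sigma$ be the sign of $\sigma(\eta)$.
\end{defn}

Admissibility will be used only through the next lemma.

\begin{lem}\label{lem:key}
Let $K/F$ be admissible, and let $\beta\in\fD^\vee$ satisfy $\epsilon_\sigma\sigma(\beta)>0$ for all $\sigma\in\Sigma_K$. Then there is a real symmetric matrix $(c_{\sigma\tau})$, indexed by $\Sigma_K$, such that
\begin{enumerate}[label={\rm(\arabic*)}]
\item $q(x)=\sum_{\sigma,\tau}c_{\sigma\tau}\sigma(x)\tau(x)$ is a rational integer for every $x\in\co_K$,
\item $c_{\sigma\sigma}=\sigma(\beta)$ and $c_{\sigma\tau}^2\le|\sigma(\beta)\tau(\beta)|$,
\item $c_{\sigma\tau}=0$ if $\sigma|_F\ne\tau|_F$.
\end{enumerate}
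\end{lem}

\begin{proof}
Put $\fa=\fb\fD^{-1}$. Then $\fD^\vee=\fD^{-2}\fd_F^{-1}=\eta\fa^2$, so $\alpha=\beta/\eta$ is a totally positive element of $\fa^2$. The module $\fa^{-1}$ with the form $z\mapsto\alpha z^2$ is therefore an $\co_K$-lattice of rank $1$, which is free in case (b). In both cases it is represented by $L\otimes\co_K$, so there is $v\in L\otimes_{\co_F}\fa$ with $Q(v)=\alpha$.

Let $V=FL$ and extend $\tr_{K/F}$ to a map $V\otimes_FK\to V$. Since $\tr_{K/F}(\fa)\subseteq\fb$, we have $\tr_{K/F}(xv)\in\fb L$ for $x\in\co_K$. As $\eta Q(\fb L)\subseteq\fd_F^{-1}$, the number
\[
q(x)=\tr_{F/\Q}\Bigl(\eta\,Q\bigl(\tr_{K/F}(xv)\bigr)\Bigr)
\]
is an integer. For $\rho\in\Sigma_F$, each extension $\sigma$ of $\rho$ to $K$ sends $v$ to a vector $v_\sigma$ of the Euclidean space $V\otimes_{F,\rho}\R$, with $Q(v_\sigma)=\sigma(\alpha)$. The image of $\tr_{K/F}(xv)$ in this space is $\sum_{\sigma|_F=\rho}\sigma(x)v_\sigma$. So we may take $c_{\sigma\tau}=\rho(\eta)B(v_\sigma,v_\tau)$ if $\sigma|_F=\tau|_F=\rho$, and $c_{\sigma\tau}=0$ otherwise. The bound in (2) is the Cauchy--Schwarz inequality.
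\end{proof}

Our first application bounds the relative discriminant.

\begin{prop}\label{prop:relative}
If $K/F$ is admissible, then $\rd(K)\le100N^{5/2}\rd(F)$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq:tower}, \ref{D1} and \ref{D3}, every point of $\R^{\Sigma_K}$ is within $\delta=1/(200N^2)$ of $\fD^\vee$. Fix $\sigma_0\in\Sigma_K$ and choose $\beta\in\fD^\vee$ with
\[
|\epsilon_{\sigma_0}\sigma_0(\beta)-\tfrac12|\le\delta\qquad\text{and}\qquad\delta\le\epsilon_\sigma\sigma(\beta)\le3\delta\quad\text{for }\sigma\ne\sigma_0.
\]
Lemma \ref{lem:key} gives $|q(1)-\sigma_0(\beta)|\le2N\sqrt{3\delta}+3N^2\delta<0.27$. The integer $q(1)$ is then within $0.3$ of $\pm\frac12$, which is impossible.
\end{proof}

It remains to bound $\rd(F)$ when $K/F$ is ramified. We do so by climbing through subfields of $K$. For a subfield $E$, put $H(E)=N^{10}\rd(E)$.

\begin{prop}\label{prop:climb}
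Let $K/F$ be admissible and ramified, and let $E$ be a subfield of $K$ that does not contain $F$. Then there is a field $E\subsetneq E'\subseteq K$ with $H(E')\le H(E)^{2N}$.
\end{prop}

\begin{proof}
Let $m=[E:\Q]$ and
\[
R=H(E)^{2m}=N^{20m}D_E^2,\qquad\delta=N/R.
\]
Note that $N\ge2$. Let $W\subseteq\R^{\Sigma_K}$ be the real span of $E$. It consists of the vectors that are constant on the fibres of $\Sigma_K\to\Sigma_E$, while $W^\perp$ consists of those with sum $0$ on each fibre.

Suppose first that some $x\in\co_K\setminus E$ is within $R/2$ of $W$. Then $|\sigma(x)-\tau(x)|\le R$ whenever $\sigma|_E=\tau|_E$. Put $E'=E(x)$ and $k=[E':E]$. The discriminant of $E'/E$ divides that of the minimal polynomial of $x$, whose norm has absolute value at most $R^{mk(k-1)}$. Hence $H(E')\le H(E)R^{k-1}\le H(E)^{2N}$, as required.

Assume now that there is no such $x$; we will reach a contradiction. The orthogonal projection of $\co_K$ to $W^\perp$ is a lattice whose nonzero vectors are longer than $R/2$, and its dual is $\co_K^\vee\cap W^\perp$. By \ref{D3},
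\begin{equation}\label{eq:dense}
\text{every point of $W^\perp$ is within $\delta$ of }\co_K^\vee\cap W^\perp.
\end{equation}

\smallskip
\textit{Step 1: choice of embeddings.} Fix $e_0\in\Sigma_E$ and an extension $\sigma_{e_0}$ of it to $K$. Since $EF\ne E$, the extensions to $K$ of any $e\in\Sigma_E$ do not all agree on $F$. So for each $e\ne e_0$ we can choose an extension $\sigma_e$ with
\begin{equation}\label{eq:apart}
\sigma_e|_F\ne\sigma_{e_0}|_F.
\end{equation}
Let $T=\{\sigma_e:e\in\Sigma_E\}$.

\smallskip
\textit{Step 2: an element that is tiny outside $T$.} As $K/F$ is ramified, $\fD\cap\Q=f\Z$ with $f\ge2$. By \ref{D2}, there is $\beta_0\in\fD^\vee$ with $\tr(\beta_0)=\lfloor f/2\rfloor/f\in[\frac13,\frac12]$. By \ref{D1} and \ref{D3} for $\co_E$, the coset $\tr_{K/E}(\beta_0)+\co_E^\vee$ contains an element $\gamma$ with
\[
N/2\le\epsilon_{\sigma_e}e(\gamma)\le3N/2\qquad\text{for all }e\in\Sigma_E.
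\]
By \ref{D2}, $\gamma=\tr_{K/E}(\beta_1)$ for some $\beta_1\in\beta_0+\co_K^\vee$. Let $b\in\R^{\Sigma_K}$ be the vector that has $b_\sigma=2\epsilon_\sigma\delta$ for $\sigma\notin T$ and has sum $e(\gamma)$ on the fibre above each $e$. Then $b-\beta_1\in W^\perp$, and \eqref{eq:dense} gives $\beta\in\beta_0+\co_K^\vee\subseteq\fD^\vee$ within $\delta$ of $b$, with $\tr_{K/E}(\beta)=\gamma$. In particular $|\sigma_e(\beta)-e(\gamma)|\le3N\delta<N/2$. Therefore
\begin{equation}\label{eq:beta}
0<\epsilon_\sigma\sigma(\beta)\le\begin{cases}2N&\text{if }\sigma\in T,\\3\delta&\text{if }\sigma\notin T,\end{cases}
\qquad\text{and}\qquad\operatorname{dist}(\tr(\beta),\Z)\ge\tfrac13.
\end{equation}

\smallskip
\textit{Step 3: restriction to $E$.} Apply Lemma \ref{lem:key} to $\beta$. All the $|c_{\sigma\tau}|$ are at most $2N$, and they are at most $\sqrt{6N\delta}$ unless both $\sigma$ and $\tau$ lie in $T$. For $x\in\co_E$ we have
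\[
q(x)=\sum_{e,e'\in\Sigma_E}C_{e,e'}\,e(x)e'(x),\qquad\text{where}\quad C_{e,e'}=\sum_{\sigma|_E=e,\ \tau|_E=e'}c_{\sigma\tau}.
\]
Always $|C_{e,e'}|\le2N^3$. For $e\ne e_0$, the only term of $C_{e_0,e}$ with both indices in $T$ vanishes by \eqref{eq:apart} and Lemma \ref{lem:key}(3). Hence
\begin{equation}\label{eq:row}
|C_{e_0,e}|\le a:=N^2\sqrt{6N\delta}=\sqrt6\,N^{3-10m}D_E^{-1}\qquad\text{for }e\ne e_0.
\end{equation}

We claim that $C_{e,e'}=0$ for all $e\ne e'$. As $q$ is integer-valued on $\co_E$, we can write $q(x)=\sum_{i\le j}a_{ij}\tr_{E/\Q}(\omega_ix)\tr_{E/\Q}(\omega_jx)$ on $\co_E$, with $a_{ij}\in\Z$ and a $\Z$-basis $(\omega_i)$ of $\fd_E^{-1}$. Comparing coefficients gives
\[
2C_{e,e'}=\sum_{i\le j}a_{ij}\bigl(e(\omega_i)e'(\omega_j)+e(\omega_j)e'(\omega_i)\bigr).
\]
Let $\widetilde E\subset\R$ be the normal closure of $E$ and $G=\operatorname{Gal}(\widetilde E/\Q)$. The formula shows that $g(C_{e,e'})=C_{ge,ge'}$ for $g\in G$. It also shows that $2C_{e,e'}$ lies in the fractional ideal $e(\fd_E^{-1})e'(\fd_E^{-1})\co_{\widetilde E}$, whose norm is $D_E^{-2|G|/m}$. If $e\ne e'$, then exactly $2|G|/m$ elements $g$ satisfy $e_0\in\{ge,ge'\}$, and \eqref{eq:row} applies to these conjugates. So if $C_{e,e'}\ne0$, then taking its norm and using $4N^3\le N^5$ yields
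\[
D_E^{-1}\le\prod_{g\in G}|2C_{ge,ge'}|^{m/(2|G|)}\le2a\,(4N^3)^{m/2-1}\le2\sqrt6\,N^{-2-15m/2}D_E^{-1}<D_E^{-1}.
\]
This proves the claim.

\smallskip
\textit{Step 4: the contradiction.} By the claim,
\[
q(1)=\sum_eC_{e,e}=\tr(\beta)+\sum_{\sigma\ne\tau,\ \sigma|_E=\tau|_E}c_{\sigma\tau}.
\]
Each fibre contains just one element of $T$, so the last sum has absolute value at most $a<\frac13$. As $q(1)\in\Z$, this contradicts \eqref{eq:beta}.
\end{proof}

\begin{thm}\label{thm:ramified}
If $K/F$ is admissible and ramified, then $\rd(K)\le C(N)$. In particular, there are only finitely many such pairs $(F,K)$ for each $N$.
\end{thm}

\begin{proof}
Start from $E=\Q$ and apply Proposition \ref{prop:climb} for as long as $F\not\subseteq E$. The degree at least doubles each time, so after at most $\log_2N$ steps we reach a field $E\supseteq F$ with $H(E)\le H(\Q)^{(2N)^{\log_2N}}=C(N)$. Since $100N^{5/2}\le N^{10}$ for $N\ge2$, Proposition \ref{prop:relative} gives $\rd(K)\le N^{10}\rd(F)\le H(E)$. Finiteness follows from Hermite's theorem.
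\end{proof}

This completes the proof of Theorem \ref{thm:intro1}, because a universal lattice over a field of class number $1$ is $1$-universal.

\begin{cor}\label{cor:h1}
Let $F$ have class number $1$ and $[K:F]=2$. If some $\co_F$-lattice is universal over $K$, then $K/F$ is ramified and satisfies Definition $\ref{def:admissible}${\rm(b)}. Hence $\rd(K)\le C(N)$.
\end{cor}

\begin{proof}
The extension is ramified because $F$ is its own Hilbert class field and $K$ is totally real. As $\co_F$ is a principal ideal domain, $\co_K=\co_F[w]$ for some $w$. So $\fD$ is principal, and so are $\fd_F$ and $\fd_K$.
\end{proof}

\section{Real quadratic base fields of class number $1$}

In this section $F$ is real quadratic of class number $1$ and discriminant $D$, and $K/F$ is a quadratic extension over which some $\co_F$-lattice is universal. By \cite[Proposition 4.1]{KKL}, we have $\co_K=\co_F+\co_F\frac{t_0+\sqrt\Delta}2$, where $t_0,\Delta\in\co_F$, $\Delta$ is totally positive, and $\Delta\equiv t_0^2\pmod4$. Then $\fD=\sqrt\Delta\,\co_K$. The norm $n=\Nm_{F/\Q}(\Delta)$ is $0$ or $1$ modulo $4$ and exceeds $1$, so $n\ge4$.

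Let $\rho_1,\rho_2$ be the embeddings of $F$, ordered so that $S:=\rho_1(\sqrt D)>0$, and extend each of them to $K$. Write $\alpha\in K$ as $(t+v)/2$ with $t\in F$ and $v\in F\sqrt\Delta$, and put $t_i=\rho_i(t)$, $v_i=\rho_i(v)$. The conjugates of $\alpha$ are $(t_i\pm v_i)/2$. On the ideal $\mathcal A=\Delta^{-1}\co_K=\sqrt D\,\fD^\vee$ define
\[
\kappa(\alpha)=\tr(\alpha/\sqrt D)=(t_1-t_2)/S,\qquad u(\alpha)=(v_1+v_2,\,v_1-v_2)\in\R^2.
\]
Note that $\|u(\alpha)\|_\infty=|v_1|+|v_2|$. Adding $1$ to $\alpha$ increases both $t_i$ by $2$ and leaves $\kappa$ and $u$ unchanged.

The element $v$ ranges over $\co_F/\sqrt\Delta$, so $u(\mathcal A)$ is a lattice of covolume $2S/\sqrt n$. The group $\kappa(\mathcal A)$ is cyclic, and $2\kappa(\alpha)=\kappa(t)$ with $t\in\Delta^{-1}\co_F=\ker u$. Hence $\Lambda=u(\ker\kappa)$ has index at most $2$ in $u(\mathcal A)$. Let $\mathcal V$ be its covolume and $A$ its minimum in the supremum norm. From $|v_1v_2|\ge n^{-1/2}$ for $v\ne0$, and from Minkowski's theorem, we get
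\begin{equation}\label{eq:mink}
\mathcal V\in\{2S/\sqrt n,\ 4S/\sqrt n\},\qquad2n^{-1/4}\le A\le\sqrt{\mathcal V}.
\end{equation}

The next lemma specializes Lemma \ref{lem:key}. It is closely related to the representability criterion \cite[Lemma 4.2]{KKL}.

\begin{lem}\label{lem:quad}
Let $\alpha\in\mathcal A$ and $\kappa=\kappa(\alpha)$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\alpha$ is totally positive, then $S\operatorname{dist}(\kappa,\Z)\le\sqrt{t_1^2-v_1^2}+\sqrt{t_2^2-v_2^2}$.
\item If $F$ has a unit of norm $-1$, $\alpha\notin F$ and $\kappa\le\frac12$, then $\|u(\alpha)\|_\infty\ge\kappa S-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{lem:key} with $\eta=1/\sqrt D$ and $\beta=\alpha/\sqrt D$, and use $q(1)\in\Z$.

(2) Suppose not. Adding an integer to $\alpha$, we arrange that $|v_1|<t_1\le|v_1|+2$. Then $-t_2=\kappa S-t_1>|v_2|$, so $\beta=\alpha/\sqrt D$ is totally positive. The ideal $\fd_F^{-1}$ has a totally positive generator $\eta$, and so Lemma \ref{lem:key} applies to $\beta$. If $\sigma\ne\tau$ agree on $F$, then $\sigma(\beta)\ne\tau(\beta)$ and $2|c_{\sigma\tau}|<\sigma(\beta)+\tau(\beta)$. Therefore $0<q(1)<2\kappa\le1$, a contradiction.
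\end{proof}

\begin{thm}\label{thm:large}
We have $D<40000$.
\end{thm}

\begin{proof}
Suppose that $S\ge200$. By \ref{D2}, there is $\alpha\in\mathcal A$ with $\kappa=\kappa(\alpha)\in[\frac13,\frac12]$. Let $w\in\Lambda$ have $\|w\|_\infty=A$, say $|w_1|=A$; the other case is symmetric. The coset $u(\alpha)+\Lambda$ lies on lines parallel to $w$, of slope at most $1$ in absolute value and with vertical spacing $\mathcal V/A$. So it meets every closed axis-parallel rectangle of width $A$ and height $A+\mathcal V/A$. Changing $\alpha$ by an element of $\ker\kappa$, we may thus assume that $u(\alpha)=(\kappa S+a,\kappa S+b)$, where $a,b\ge0$ and
\[
ab\le A^2+\mathcal V\le4S,\qquad a+b\le2A+\mathcal V/A\le\sqrt2\,(S+2).
\]
The last bound holds at both ends of the range for $A$ in \eqref{eq:mink}, and hence throughout by convexity.

Now $v_1=\kappa S+(a+b)/2$ and $v_2=(a-b)/2$. Adding an integer to $\alpha$, we get $t_1=v_1+y$ with $0<y\le2$. Then $t_2+v_2=a+y$ and $t_2-v_2=b+y$, so $\alpha$ is totally positive. Moreover,
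\[
t_1^2-v_1^2=y(2\kappa S+a+b+y)\le(4\kappa+2.88)S,\qquad t_2^2-v_2^2=(a+y)(b+y)\le6.88S.
\]
Lemma \ref{lem:quad}(1) gives $\sqrt S\le(\sqrt{4\kappa+2.88}+\sqrt{6.88})/\kappa$. The right side decreases with $\kappa$ and is less than $14.1$ at $\kappa=\frac13$. This contradicts $S\ge200$.
\end{proof}

\begin{thm}\label{thm:prime}
If $D$ is prime, then $D<193$.
\end{thm}

\begin{proof}
Suppose that $D\ge193$ is prime. Then $2$ is unramified in $F$, and $F$ has a unit of norm $-1$, so its totally positive units are squares. Let $g$ be the least positive integer in $\Delta\co_F$, so that $g\mid n\mid g^2$. By \ref{D2} for $F$, we have $\kappa(\Delta^{-1}\co_F)=\frac2g\Z$. Hence there is $\alpha\in\mathcal A$ with $\kappa(\alpha)=\kappa_0:=\frac2g\lfloor\frac g4\rfloor$ and $\|u(\alpha)\|_\infty=A$. Lemma \ref{lem:quad}(2) gives
\begin{equation}\label{eq:A}
\kappa_0S-2\le A.
\end{equation}
By \eqref{eq:mink} and $S\ge\sqrt{193}$, this implies
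\begin{equation}\label{eq:kappa}
\kappa_0<0.144+0.537\,n^{-1/4}.
\end{equation}

Suppose that $g$ is even. A dyadic prime dividing $\Delta\equiv t_0^2\pmod4$ divides it at least twice, so $4\mid g$ and $\kappa_0=\frac12$. Then \eqref{eq:kappa} forces $n=4$. So $\Delta\co_F$ is the square of a prime ideal, and $\Delta$ is a square in $F$, which is false.

Thus $g$ is odd and $n\equiv1\pmod4$. The ramification is tame, so $\Delta\co_F$ and $g$ are squarefree. If $g\in\{3,7,11\}$, then $n=g^2$ and $\Delta\co_F=g\co_F$. This gives $K=F(\sqrt g)$, which is ramified above $2$, a contradiction. If $g\ge13$ and $g\equiv1\pmod4$, then $\kappa_0\ge\frac6{13}$ and $n\ge13$. If $g\ge15$ and $g\equiv3\pmod4$, or if $(g,n)=(5,25)$, then $\kappa_0\ge\frac25$ and $n\ge25$. Both possibilities contradict \eqref{eq:kappa}.

We are left with $g=n=5$ and $\kappa_0=\frac25$. For $\alpha\in\ker\kappa$ we have $t\in\Delta^{-1}\co_F\cap\Q=\Z$ and $v^2\in\Delta^{-1}\co_F$. Therefore
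\[
\Nm_{K/F}(\alpha)=(t^2-v^2)/4\in\Delta^{-2}\co_F\cap(4\Delta)^{-1}\co_F=\Delta^{-1}\co_F,
\]
and so $v_1^2-v_2^2\in\frac{4S}5\Z$. In other words, the binary form $w\mapsto\frac5{4S}w_1w_2$ is integer-valued on $\Lambda$. Its discriminant $(5\mathcal V/4S)^2$ is $\frac54$ or $5$ by \eqref{eq:mink}, hence it is $5$. The form is thus equivalent to the norm form of $\Z[\varphi]$, where $\varphi=\frac{1+\sqrt5}2$. A suitable power of $\varphi$ gives $w\in\Lambda$ with
\begin{equation}\label{eq:w}
|w_1w_2|=4S/5\qquad\text{and}\qquad\varphi^{-1}\le|w_1/w_2|\le\varphi.
\end{equation}
Then $A^2\le4\varphi S/5$, and \eqref{eq:A} yields $D<276$. Since $F$ has a prime of norm $5$, we have $D\equiv1,9\pmod{20}$, and so $D\in\{229,241,269\}$.

The element $v$ corresponding to $w$ satisfies $5v^2=m\pm2\sqrt D$ with an integer $m>0$, and $|v_1v_2|=j/\sqrt5$ with an integer $j>0$. Taking norms gives $m^2-5j^2=4D$. Further, $4m/5=w_1^2+w_2^2\le4S/\sqrt5$ by \eqref{eq:w}, that is, $5j^2\le D$. For each of the three values of $D$, these conditions determine $(m,j)$, and with it $\|w\|_\infty^2=2m/5+2j/\sqrt5$:
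\[
\begin{array}{c|c|c|c}
D&(m,j)&\|w\|_\infty^2&(2S/5-2)^2\\\hline
229&(31,3)&<15.09&>16.42\\
241&(33,5)&<17.68&>17.72\\
269&(34,4)&<17.18&>20.79
\end{array}
\]
Each row contradicts \eqref{eq:A}.
\end{proof}

\end{document}
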